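\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{X_{\frac{\alpha}{2}}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of existence and decay of lump solutions\\ of the fractional Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borluk, Bruell \& Nilsson showed that the fractional KP-I equation with dispersion of order $\alpha>\frac45$ has nontrivial lump solutions, and that every lump in the energy space is smooth and decays quadratically. We give a short, self-contained proof of these results in the whole range $\alpha>\frac45$. This is exactly the range in which the inverse of the linear symbol belongs to $L^3(\R^2)$, and both existence and smoothness follow from that fact. Quadratic decay requires one further estimate, which is obtained by rotating a contour of integration. The proof uses no concentration--compactness trichotomy, anisotropic embedding theorem, Fourier multiplier theorem or fractional Leibniz rule.
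\end{abstract}

\section{Introduction}

We consider traveling waves of the fractional Kadomtsev--Petviashvili equation with strong surface tension (fKP-I),
\begin{equation}\label{eq:fKP}
u_t+uu_x-\mathrm{D}_x^\alpha u_x-\partial_x^{-1}u_{yy}=0 .
\end{equation}
The unknown $u$ is a real function of time and of $z=(x,y)\in\R^2$. With the convention
\[
\hat f(\xi)=\int_{\R^2}f(z)e^{-\ii z\cdot\xi}\dd z,\qquad \xi=(\xi_1,\xi_2),
\]
the operators $\mathrm{D}_x^\alpha$ and $\partial_x^{-1}$ have the symbols $|\xi_1|^\alpha$ and $(\ii\xi_1)^{-1}$. The choice $\alpha=2$ gives the classical KP-I equation, and $\alpha=1$ gives its Benjamin--Ono counterpart. The energy space $\X$ consists of the real functions $u\in L^2(\R^2)$ with
\[
\|u\|^2:=\|u\|_{L^2}^2+\|\mathrm{D}_x^{\frac\alpha2}u\|_{L^2}^2+\|\partial_x^{-1}u_y\|_{L^2}^2<\infty .
\]

Inserting $u=\phi(x-ct,y)$ with $c>0$ into \eqref{eq:fKP} leads to
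\begin{equation}\label{eq:steady}
c\phi+\mathrm{D}_x^\alpha\phi+\partial_x^{-2}\phi_{yy}=\tfrac12\phi^2 .
\end{equation}
We call $\phi\in\X$ a solution if \eqref{eq:steady}, differentiated twice in $x$, holds in the sense of tempered distributions. (It will turn out that \eqref{eq:steady} itself then holds in $L^2(\R^2)$.) A solution that tends to zero at infinity is a \emph{lump solution}.

\subsection{Main results}

We give new proofs of the two main theorems of Borluk, Bruell \& Nilsson \cite[Theorems 1.1 and 1.2]{BBN}. As in that paper, $\alpha>\frac45$ throughout. For nonexistence when $\alpha\le\frac45$, see \cite{LPS}.

\begin{theorem}[Existence of lump solutions]\label{thm:existence}
Let $\alpha>\frac45$ and $c>0$. Then \eqref{eq:steady} has a nonzero lump solution in $\X$.
\end{theorem}

\begin{theorem}[Decay of lump solutions]\label{thm:decay}
Let $\alpha>\frac45$ and $c>0$, and let $\phi\in\X$ solve \eqref{eq:steady}. Then $\phi\in H^\infty(\R^2)$, so that $\phi$ is smooth, and
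\[
r^2\phi\in L^\infty(\R^2),\qquad r^2=x^2+y^2 .
\]
\end{theorem}

For $\alpha=2$ and general power nonlinearities these results are due to de Bouard \& Saut \cite{dBS1,dBS2}. In that case other variational constructions are given by Willem \cite[Chapter 7]{Willem} and Ehrnstr\"om \& Groves \cite{EG}, and Gravejat \cite{Gravejat} found the asymptotic profile. The proofs in \cite{BBN} adapt those of de Bouard \& Saut to fractional dispersion. Esfahani, Levandosky \& Muslu \cite{ELM} construct ground states for fractional dispersion and double-power nonlinearities, also by concentration--compactness.

The substitution $\phi(x,y)=c\,\tilde\phi(c^{1/\alpha}x,c^{1/2+1/\alpha}y)$ reduces both theorems to the case $c=1$, which we assume from now on. Since $\phi\in L^2$ and $\phi^2\in L^1$, a function $\phi\in\X$ is then a solution if and only if
\begin{equation}\label{eq:fourier}
\hat\phi=\tfrac12\,m_\alpha\,\widehat{\phi^2}\quad\text{a.e.},\qquad\text{where}\quad
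m_\alpha(\xi)=\frac{\xi_1^2}{|\xi|^2+|\xi_1|^{\alpha+2}} .
\end{equation}
Our starting point is that $\alpha>\frac45$ is equivalent to $m_\alpha\in L^3(\R^2)$. This is a case of a one-line computation in \cite[Lemma 3.3]{BBN}, which we repeat below. We show that it can take the place of the embedding, compactness and regularity theory used there.

\medskip

\textbf{On the existence result:} The proof in \cite{BBN} quotes an anisotropic Sobolev inequality from \cite{LPS} and then rules out vanishing and dichotomy. Both steps cut off functions in space, which is delicate because the energy contains the nonlocal operators $\mathrm{D}_x^{\alpha/2}$ and $\partial_x^{-1}\partial_y$. We cut off only in frequency. Since $m_\alpha\in L^3$, high frequencies are uniformly small in $L^3$ on the unit ball of $\X$. This one estimate yields the embedding, its local compactness, and a nonzero weak limit of a translated maximizing sequence for $\int u^3$. We then show directly that the weak limit solves the equation, so that dichotomy need not be considered.

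The variational ideas are classical. Translating to obtain a nonzero weak limit goes back to Lieb \cite{Lieb}, and frequency splitting is used for that purpose by G\'erard \cite{Gerard}. Varying the sequence before passing to the limit is a device of Brezis \& Lieb \cite{BL}.

\medskip

\textbf{On the decay result:} In \cite{BBN}, smoothness is obtained by a bootstrap based on Lizorkin's multiplier theorem, an anisotropic Gagliardo--Nirenberg inequality and the fractional Leibniz rule. The decay rates $r^{-1}$, $r^{-1-\delta}$ and $r^{-2}$ are then reached in turn, by means of a weighted energy estimate and an analysis of two kernels.

Here each of the two conclusions follows from one inequality, which compares a tail beyond radius $2R$ with the same tail beyond radius $R$. We use the tail of $\hat\phi$ for smoothness and the tail of $\phi$ for decay. Hundertmark \& Lee \cite{HL} used tail inequalities of this kind for dispersion managed solitons. The principle that a solitary wave inherits the decay of a convolution kernel is that of Bona \& Li \cite{BonaLi}.

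About the kernel $K_\alpha$ with symbol $m_\alpha$ we only need to know that $r^2K_\alpha\in L^\infty$ and $K_\alpha\in L^{3/2}$. We start from the one-dimensional integral for $K_\alpha$ that appears in the proof of \cite[Proposition 3.6]{BBN}. Instead of integrating by parts, we rotate the ray of integration, as is customary for stable densities (see \cite{BG}). This gives a positive majorant from which both properties can be read off.

\subsection{Notation and organization of the paper}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and integrals without a domain are over $\R^2$. The symbol $\lesssim$ hides a constant that depends only on $\alpha$ and on any parameter shown as a subscript. The function $m_\alpha$ is even and $0<m_\alpha\le1$ a.e. By Plancherel's theorem, $\X$ is a real Hilbert space with the translation invariant inner product
\[
\langle u,v\rangle=\frac1{(2\pi)^2}\int\frac{\hat u\,\overline{\hat v}}{m_\alpha}\dd\xi,\qquad \langle u,u\rangle=\|u\|^2\ge\|u\|_2^2 .
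\]
Only textbook analysis is assumed. In particular we use the inequalities of Hausdorff--Young and Young in the forms
\[
\|f\|_3\lesssim\|\hat f\|_{3/2},\qquad \|f*g\|_3\le\|f\|_{3/2}\|g\|_{3/2}.
\]

Section \ref{sec:existence} constructs a nonzero solution. Section \ref{sec:decay} proves Theorem \ref{thm:decay}, and uses nothing from Section \ref{sec:existence} except Lemma \ref{lem:embedding}.

\section{Existence of lump solutions}\label{sec:existence}

We obtain a solution from the maximization problem
\begin{equation}\label{eq:max}
S=\sup\Big\{\int u^3\dd z\ :\ u\in\X,\ \|u\|=1\Big\}.
\end{equation}

\subsection{Preliminary results}

For $R\ge0$ and $u\in\X$ set
\[
\e(R)=\|m_\alpha\|_{L^3(|\xi|>R)},\qquad P_Ru(z)=\frac1{(2\pi)^2}\int_{|\xi|\le R}\hat u(\xi)e^{\ii z\cdot\xi}\dd\xi .
\]

\begin{lemma}\label{lem:embedding}
We have $m_\alpha\in L^3(\R^2)$, and hence $\e(R)\to0$ as $R\to\infty$. Moreover, for all $u\in\X$,
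\begin{itemize}
\item[(i)] $\|u\|_3\lesssim\|\hat u\|_{3/2}\lesssim\|u\|$,
\item[(ii)] $\|u-P_Ru\|_3\lesssim\e(R)^{1/2}\|u\|$,
\item[(iii)] $|P_Ru(z)|\lesssim R\|u\|$ for every $z\in\R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $\xi_2=s|\xi_1|(1+|\xi_1|^\alpha)^{1/2}$ gives
\[
\int m_\alpha^3\dd\xi=\int_\R\frac{\mathrm{d}s}{(1+s^2)^3}\int_\R\frac{|\xi_1|}{(1+|\xi_1|^\alpha)^{5/2}}\dd\xi_1,
\]
which is finite precisely when $\alpha>\frac45$. By H\"older's inequality,
\[
\|\hat u\|_{L^{3/2}(|\xi|>R)}\le\|m_\alpha^{1/2}\|_{L^6(|\xi|>R)}\|m_\alpha^{-1/2}\hat u\|_2=2\pi\,\e(R)^{1/2}\|u\| .
\]
The Hausdorff--Young inequality now gives (ii), and the case $R=0$ gives (i). Part (iii) is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $u_n\in\X$ satisfy $\|u_n\|=1$ and $\|u_n\|_3\ge2\delta>0$ for all $n$. After translating each $u_n$ and passing to a subsequence, $u_n$ converges weakly in $\X$ to some $u\ne0$, and
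\begin{equation}\label{eq:weak}
\int u_n^2v\dd z\to\int u^2v\dd z\qquad\text{for all } v\in L^3(\R^2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:embedding} (ii) there is $\rho>0$ such that $\|u_n-P_\rho u_n\|_3\le\delta$ for all $n$. Then
\[
\delta^3\le\|P_\rho u_n\|_3^3\le\|P_\rho u_n\|_\infty\|P_\rho u_n\|_2^2\le\|P_\rho u_n\|_\infty .
\]
Translate $u_n$ so that $|P_\rho u_n(0)|\ge\delta^3/2$, and pass to a subsequence with a weak limit $u$. By Lemma \ref{lem:embedding} (iii), $P_Ru_n\to P_Ru$ pointwise and boundedly for each $R$. In particular $P_\rho u(0)\ne0$, so $u\neq0$.

Let $\Omega$ be a disc. Dominated convergence gives $P_Ru_n\to P_Ru$ in $L^3(\Omega)$. Since $R$ is arbitrary, Lemma \ref{lem:embedding} (ii) shows that $u_n\to u$ in $L^3(\Omega)$. Finally, $\|u_n\|_3+\|u\|_3\lesssim1$, so
\[
\Big|\int(u_n^2-u^2)v\dd z\Big|\lesssim\|u_n-u\|_{L^3(\Omega)}\|v\|_3+\|v\|_{L^3(\R^2\setminus\Omega)} .
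\]
Letting $n\to\infty$ and then enlarging $\Omega$ proves \eqref{eq:weak}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

Lemma \ref{lem:embedding} (i) shows that $S<\infty$. Also $S>0$, because the function $w\in\X$ defined by $\hat w=m_\alpha e^{-|\xi|^2}$ has $\int w^3\dd z=(2\pi)^{-4}\int(\hat w*\hat w)\hat w\dd\xi>0$. We may therefore apply Lemma \ref{lem:limit} to a maximizing sequence $u_n$ for \eqref{eq:max}. Let $u\ne0$ be the resulting weak limit.

Fix $v\in\X$. By homogeneity,
\[
\int(u_n+tv)^3\dd z\le S\|u_n+tv\|^3\qquad\text{for all }t\in\R .
\]
Expand both sides and let $n\to\infty$. Using \eqref{eq:weak} and weak convergence in $\X\subset L^3$, we obtain
\[
S+3t\int u^2v\dd z+3t^2\int uv^2\dd z+t^3\int v^3\dd z\le S\big(1+2t\langle u,v\rangle+t^2\|v\|^2\big)^{3/2}.
\]
The two sides agree at $t=0$, and so their derivatives agree there:
\begin{equation}\label{eq:EL}
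\int u^2v\dd z=S\langle u,v\rangle\qquad\text{for all }v\in\X .
\end{equation}
Thus $\phi=2u/S$ is nonzero and satisfies $\langle\phi,v\rangle=\frac12\int\phi^2v\dd z$ for all $v\in\X$. Taking $v=\psi_{xx}$, where $\psi$ is any real Schwartz function, shows that $\phi$ solves \eqref{eq:steady}. It tends to zero at infinity by Lemma \ref{lem:smooth} below. \hfill\qedsymbol

\begin{remark}
Taking $v=u$ in \eqref{eq:EL} gives $S\|u\|^2=\int u^3\dd z\le S\|u\|^3$. Since $0<\|u\|\le1$, it follows that $\|u\|=1$ and that $u$ attains \eqref{eq:max}. A multiple of $u$ therefore also solves the constrained minimization problem of \cite{BBN}.
\end{remark}

\section{Decay of lump solutions}\label{sec:decay}

In this section $\phi\in\X$ is an arbitrary solution of \eqref{eq:fourier}. We begin with its regularity.

\begin{lemma}\label{lem:smooth}
For every $k\in\N$ we have $(1+|\xi|)^k\hat\phi\in L^1(\R^2)$. Consequently $\phi$ is smooth and bounded, tends to zero at infinity, and belongs to $H^\infty(\R^2)$.
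\end{lemma}

\begin{proof}
Let $f=|\hat\phi|$. Then $f\in L^{3/2}$ by Lemma \ref{lem:embedding} (i), and $f\le m_\alpha\,(f*f)$ by \eqref{eq:fourier}. Set
\[
f_R=f\,\mathbf 1_{\{|\xi|>R\}},\qquad A(R)=\|f_R\|_{3/2}.
\]
If $|\xi|>2R$, then for each $\eta$ at least one of $|\eta|$ and $|\xi-\eta|$ exceeds $R$. Hence $f*f\le2f*f_R$ on $\{|\xi|>2R\}$, and the inequalities of H\"older and Young give
\begin{equation}\label{eq:tailA}
A(2R)\le2\e(2R)\|f*f_R\|_3\le2\e(2R)\|f\|_{3/2}\,A(R).
\end{equation}
Since $\e(2R)\to0$, the sequence $A(2^j)$ decays faster than any geometric sequence. H\"older's inequality on the annuli $2^j<|\xi|\le2^{j+1}$ then yields
\[
\int(1+|\xi|)^kf\dd\xi\lesssim_k\|f\|_{3/2}+\sum_{j\ge0}2^{j(k+2/3)}A(2^j)<\infty .
\]
Fourier inversion and the Riemann--Lebesgue lemma show that $\phi$ is smooth, bounded and tends to zero. Finally, $f\le\|\phi\|_2^2$ by \eqref{eq:fourier}, so $(1+|\xi|)^kf^2$ is also integrable for every $k$.
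\end{proof}

In particular $\phi^2\in L^2$. By \eqref{eq:fourier}, every term of \eqref{eq:steady} therefore lies in $L^2$, and the equation holds there.

\subsubsection*{The kernel function $K_\alpha$}

Let $b(t)=(1+t^\alpha)^{1/2}$ and
\[
g(\xi_1,y)=\frac{|\xi_1|}{2b(|\xi_1|)}\,e^{-|y||\xi_1|b(|\xi_1|)} .
\]
The formula $\int_\R e^{-a|y|-\ii y\xi_2}\dd y=2a/(a^2+\xi_2^2)$, valid for $a>0$, shows that
\begin{equation}\label{eq:g}
\int_\R g(\xi_1,y)e^{-\ii y\xi_2}\dd y=m_\alpha(\xi)\qquad\text{for }\xi_1\ne0 .
\end{equation}
For $y\ne0$ we accordingly define
\begin{equation}\label{eq:K}
K_\alpha(x,y)=\frac1{2\pi}\int_\R g(\xi_1,y)e^{\ii x\xi_1}\dd\xi_1=\frac1{2\pi}\re\int_0^\infty F(t)\dd t,
\qquad F(\zeta)=\frac{\zeta}{b(\zeta)}\,e^{\ii|x|\zeta-|y|\zeta b(\zeta)} .
\end{equation}

\begin{proposition}\label{prop:kernel}
We have $r^2K_\alpha\in L^\infty(\R^2)$, $K_\alpha\in L^{3/2}(\R^2)$ and $\hat K_\alpha=m_\alpha$.
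\end{proposition}

\begin{proof}
Put $\theta=\frac{\pi}{2\alpha+4}$ and consider the sector of points $\zeta=te^{\ii\vartheta}$ with $t>0$ and $0\le\vartheta\le\theta$. Since $\alpha\theta<\frac\pi2$, the number $1+\zeta^\alpha$ has argument in $[0,\alpha\theta]$ and modulus at least $\max(1,t^\alpha)\ge\frac12b(t)^2$. With principal branches, $b$ and $F$ are therefore holomorphic near each point of the sector, and
\[
|b(\zeta)|\ge\frac{b(t)}{\sqrt2},\qquad 0\le\arg\big(\zeta b(\zeta)\big)\le\Big(1+\frac\alpha2\Big)\theta=\frac\pi4 .
\]
It follows that $\re(\zeta b(\zeta))\ge\frac12tb(t)$, and so
\begin{equation}\label{eq:F}
|F(te^{\ii\vartheta})|\le\frac{\sqrt2\,t}{b(t)}\,e^{-|x|t\sin\vartheta-\frac12|y|tb(t)} .
\end{equation}
As $y\neq0$, the integral of $F$ over the arc of radius $t$ in the sector tends to zero both as $t\to0$ and as $t\to\infty$. By Cauchy's theorem we may integrate $F$ in \eqref{eq:K} along the ray $\arg\zeta=\theta$ instead of the positive axis. With $\kappa=\min(\sin\theta,\frac12)$ this gives
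\begin{equation}\label{eq:majorant}
|K_\alpha(x,y)|\le\int_0^\infty\frac{t}{b(t)}\,e^{-\kappa t(|x|+b(t)|y|)}\dd t .
\end{equation}

Since $b(t)\ge1$, the right-hand side is at most $\int_0^\infty te^{-\kappa tr}\dd t=(\kappa r)^{-2}$, which is the first claim. For fixed $t$, the $L^{3/2}(\R^2)$ norm of the exponential in \eqref{eq:majorant} is a constant multiple of $(t^2b(t))^{-2/3}$. Minkowski's integral inequality gives
\[
\|K_\alpha\|_{3/2}\lesssim\int_0^\infty t^{-1/3}(1+t^\alpha)^{-5/6}\dd t ,
\]
and this is finite because $\alpha>\frac45$.

Finally, let $\psi$ be a Schwartz function. Fourier inversion in the first variable and \eqref{eq:g} give
\[
\int K_\alpha\hat\psi\dd z=\int_\R\int g(\xi_1,y)e^{-\ii y\xi_2}\psi(\xi)\dd\xi\dd y=\int m_\alpha\psi\dd\xi .
\]
Fubini's theorem applies here because $g\geq0$ and $\int_\R g(\xi_1,y)\dd y\le1$. Thus $\hat K_\alpha=m_\alpha$.
\end{proof}

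\subsubsection*{Proof of Theorem \ref{thm:decay}}

After Lemma \ref{lem:smooth}, only the decay remains to be shown. Since $K_\alpha\in L^{3/2}$ and $\phi^2\in L^1\cap L^3$, equation \eqref{eq:fourier} becomes an identity between continuous functions,
\begin{equation}\label{eq:convolution}
2\phi(z)=\int K_\alpha(z-z')\phi(z')^2\dd z' .
\end{equation}
Set
\[
B(R)=R^2\sup_{|z|\ge R}|\phi(z)|,
\]
which is finite because $\phi$ is bounded. Let $|z|\ge2R$. In the part of \eqref{eq:convolution} with $|z'|<R$ we have $|z-z'|\ge R$, and in the rest we apply H\"older's inequality:
\[
2|\phi(z)|\le R^{-2}\|r^2K_\alpha\|_\infty\|\phi\|_2^2+\|K_\alpha\|_{3/2}\|\phi\|_{L^3(r\ge R)}\,R^{-2}B(R).
\]
Choose $R_0>0$ such that $\|K_\alpha\|_{3/2}\|\phi\|_{L^3(r\ge R_0)}\le\frac14$, and put $C=2\|r^2K_\alpha\|_\infty\|\phi\|_2^2$. Multiplying by $2R^2$ and taking the supremum over $z$, we find
\begin{equation}\label{eq:tailB}
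B(2R)\le C+\tfrac12B(R)\qquad\text{for }R\ge R_0 .
\end{equation}
By induction, $B(2^jR_0)\le\max(2C,B(R_0))$ for all $j\ge0$. On the annulus $2^jR_0\le r\le2^{j+1}R_0$ we have $r^2|\phi|\le4B(2^jR_0)$, and on the disc $r\le R_0$ we have $r^2|\phi|\le R_0^2\|\phi\|_\infty$. Hence $r^2\phi\in L^\infty(\R^2)$. \hfill\qedsymbol

\end{document}
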